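\documentclass{amsart}

\usepackage{amsthm, amsfonts, amssymb, amsmath, times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\NE}{\overline{NE}}
\DeclareMathOperator{\Pic}{Pic}

\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Quadric cones from points on a line]{Quadric cones on the boundary of the Mori cone from points on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ciliberto, Miranda and Ro\'e that the Mori cone of the plane blown up at $s\ge 13$ very general points has cones over $8$-dimensional rational spheres in the $K$-positive part of its boundary, and that these can be chosen to meet the de~Fernex negative half-space when $s-4$ is a square. The proof uses the adjunction formula and a count of the roots of a polynomial in one variable.
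\end{abstract}

\maketitle

\section*{Introduction}

Let $X_s$ be the complex projective plane blown up at $s$ very general points. The line class $H$ and the exceptional classes $E_1,\dots,E_s$ form a basis of $N_s=\Pic(X_s)\otimes\bbR$. We use this basis to regard classes on any blowup of the plane at $s$ distinct points as elements of $N_s$. We write $L_d(m_1,\dots,m_s)=dH-\sum m_iE_i$, with exponents for repeated entries, so that the canonical class is $K=K_s=-L_3(1^s)$.

The \emph{Mori cone} $\NE(X_s)$ is the closed convex cone spanned by the effective classes, and the \emph{nef cone} is its dual. Between them lies the round cone
\[
Q=\{L\in N_s \mid L^2\ge 0,\ H\cdot L\ge 0\}.
\]
A class is \emph{de~Fernex negative} if it meets $F_s=\sqrt{s-1}\,H-\sum E_i$ negatively. The Mori cone is conjectured to agree with $Q$ on this half-space (see \cite{DeF} and the Strong $\Delta$-Conjecture in \cite{CHMR}), so one looks for large families of nef classes of square zero. Following \cite{CHMR}, a ray of square zero in $Q$ is called \emph{good} if it is rational and contains no effective divisor class other than $0$, and \emph{wonderful} if it is irrational and nef.

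De~Fernex \cite{DeF} proved that $Q\cap K^\perp$ consists of nef classes when $s=10$. Ciliberto, Miranda and Ro\'e found $K$-positive wonderful rays in \cite{CMRa}, and whole $8$-dimensional spheres of good and wonderful rays in \cite{CMRb}. We reprove the three theorems of \cite{CMRb}. The sign of the degree in the first, and the origin in the second, are left implicit there.

\begin{theorem}\label{thm:kperp}
Let $s\ge 10$ and let $L\in\Pic(X_s)$ satisfy $L^2=K\cdot L=0$ and $H\cdot L\ge0$. These conditions are equivalent:
\begin{enumerate}
\item $L$ is nef;
\item $L$ is orthogonal to $s-10$ disjoint $(-1)$-curves;
\item the Cremona--Kantor orbit of $L$ contains a multiple of $L_3(1^9,0^{s-9})$.
\end{enumerate}
For any $s-10$ disjoint $(-1)$-curves $C_i$, the equations $L^2=K\cdot L=C_i\cdot L=0$ define a cone over an $8$-dimensional rational sphere, that is, a quadric of signature $(1,9)$ with nonzero rational points in a $10$-dimensional rational subspace of $N_s$.
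\end{theorem}

\begin{theorem}\label{thm:kplus}
For every $s\ge 13$ there are $10$-dimensional rational subspaces $\Pi\subset N_s$, of signature $(1,9)$, with
\[
\Pi\cap\NE(X_s)=\Pi\cap Q=\{L\in\Pi\mid L^2\ge0,\ K\cdot L>0\}\cup\{0\}.
\]
The classes of square zero in this set form a cone over an $8$-dimensional rational sphere, contained in the boundary of $\NE(X_s)$.
\end{theorem}

\begin{theorem}\label{thm:fminus}
If $s=k^2+4$ with $k\ge3$, then $\Pi$ can be chosen in Theorem \ref{thm:kplus} so that the de~Fernex negative rays form a nonempty open subset of the sphere.
\end{theorem}

In \cite{CMRb}, Theorems \ref{thm:kplus} and \ref{thm:fminus} are derived from Theorem \ref{thm:kperp} by colliding $r^2$ points. A degeneration to a reducible surface shows that the rational rays are not effective, using matching conditions for $r\le 3$ and Nagata's theorem for $r\ge4$. Nefness then follows from \cite[Lemma 3.8]{CHMR} and a passage to the limit. The de~Fernex negative rays are taken from \cite{CMRa}, where they are obtained by iterating Cremona maps of infinite order.

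None of these steps, not even Theorem \ref{thm:kperp}, enters our proof of Theorems \ref{thm:kplus} and \ref{thm:fminus}. In Section \ref{sec:kperp}, adjunction gives a round cone of real nef classes on one special blowup. In Section \ref{sec:line} we show, by counting roots, that reflection in a line through an odd number of the points turns nef classes on a special blowup into nef classes on $X_s$. In Section \ref{sec:kplus}, one reflection proves Theorem \ref{thm:kplus}, and repeating it proves Theorem \ref{thm:fminus} with the explicit class $L_{9k}(9^{k^2-6},8^5,7^2,6,4^2)$. Our subspaces differ from those of \cite{CMRb}, and for $s=13$ a change is needed to get the strict inequality $K\cdot L>0$ (Remark \ref{rem:13}). We end by checking that their rational rays of square zero are good, although the theorems do not depend on this.

Reflecting nef classes is a known method. Proposition \ref{pro:reflect} is a case of the Reflection Theorem of Dionne and Roth \cite[\S8]{DR}, which is proved with semistable normal bundles; see also Petrakiev's earlier estimate \cite{Pet} and the recent applications \cite{LU,MMSZ,PS}. The inductive step for Theorem \ref{thm:fminus} is also a case of Biran's gluing construction \cite{Bir}. We prove what we need directly. Lemma \ref{lem:adj} is a variant of a computation in \cite[\S3]{DeF}, and the classical specialization to a cubic is used as in \cite[\S4]{DeF}. What we add is the configuration of Proposition \ref{pro:eleven}, the elementary proof of Lemma \ref{lem:line}, and the observation that these two suffice.

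\section{Nef classes in $K^\perp$}\label{sec:kperp}

By the Cauchy--Schwarz inequality, two nonzero classes of $Q$ have positive product, unless they are proportional and of square zero. We use this fact throughout.

\begin{lemma}\label{lem:adj}
Let $C_1,\dots,C_{s-10}$ be disjoint $(-1)$-curves on a blowup of the plane at $s\ge10$ distinct points. Put $A=-K+\sum C_i$ and $V=\{K,C_1,\dots,C_{s-10}\}^\perp$. Then $A^2=-1$, the space $V$ has dimension $10$ and signature $(1,9)$, and $D\cdot B\ge0$ for every $D\in V\cap Q$ and every irreducible curve $B$ with $K\cdot B<0$.
\end{lemma}

\begin{proof}
We have $A\cdot C_i=0$ and $A^2=(9-s)+(s-10)=-1$. So $V$ is the orthogonal complement of $s-9$ pairwise orthogonal classes of square $-1$, which gives its dimension and signature. For the last claim we may assume that $B$ is none of the $C_i$. Then $A\cdot B\ge1$, and $B^2\ge-2-K\cdot B\ge-1$ by adjunction. Hence $(A+B)^2\ge0$. As $A+B$ has positive degree, it lies in $Q$, and $D\cdot B=D\cdot(A+B)\ge0$.
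\end{proof}

\begin{proposition}\label{pro:eleven}
In $N_{11}$ put
\[
R=H-E_1-E_2-E_3,\qquad C=2H-E_4-\dots-E_8,\qquad V=\{K,C\}^\perp .
\]
There is a blowup $Z$ of the plane at $11$ distinct points on which $R$ and $C$ are smooth rational curves and all classes of $V\cap Q$ are nef. Every nonzero $D\in V\cap Q$ has $D\cdot R>0$.
\end{proposition}

\begin{proof}
On a smooth cubic $\Gamma$ choose points $p_2,\dots,p_{11}$ which, together with $H|_\Gamma$, are linearly independent over $\bbZ$ in $\Pic(\Gamma)$; each choice has to avoid only countably many points. Let $p_1$ be the third point of $\Gamma$ on the line $p_2p_3$. All relations among $H|_\Gamma$ and the $p_i$ are then multiples of $H|_\Gamma\sim p_1+p_2+p_3$. In particular the $p_i$ are distinct, no three of $p_4,\dots,p_8$ are collinear, and the conic through these five contains no other $p_i$. On the blowup $Z$, therefore, $R$ is a $(-2)$-curve, $C$ is a $(-1)$-curve, and $\Gamma$ has class $-K$.

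Let $0\ne D\in V\cap Q$. Then $D\cdot\Gamma=0$. With $A=-K+C$ we have $(A+R)^2=-1+4-2>0$, so $D\cdot R=D\cdot(A+R)>0$. An irreducible curve disjoint from $\Gamma$ gives a relation in $\Pic(\Gamma)$. Its class is thus a positive multiple of $R$, so it meets $R$ negatively and equals $R$. Hence every irreducible curve $B\ne\Gamma,R$ has $K\cdot B<0$, and $D\cdot B\ge0$ by Lemma \ref{lem:adj}.
\end{proof}

\subsubsection*{Cremona reduction}
The rest of this section is not used later. The Cremona--Kantor group is generated by the permutations of the $E_i$ and the quadratic transformation, which acts on $N_s$ as the reflection in $H-E_1-E_2-E_3$. It preserves $K$ and $Q$. Since a quadratic transformation takes very general points to very general points, it also preserves the nef classes and the classes of $(-1)$-curves of $X_s$ (see \cite[\S2]{DeF}). The identity in the next proof is a form of Noether's classical inequality.

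\begin{proof}[Proof of Theorem \ref{thm:kperp}]
The class $L_3(1^9,0^{s-9})$ is that of an irreducible curve of square zero, orthogonal to $E_{11},\dots,E_s$. So (3) implies (1) and (2).

Each of (1) and (2) implies that $L$ meets all $(-1)$-curves nonnegatively; for (2) this is Lemma \ref{lem:adj}. This property holds on the whole orbit of $L$. We may assume that $L=L_d(m_1,\dots,m_s)$ is nonzero and of least degree in its orbit, with $m_1\ge\dots\ge m_s$. Then $d>0$, $m_s\ge0$ and $d\ge m_1+m_2+m_3$. Now
\begin{align*}
0=L^2+m_3\,K\cdot L={}&d(d-m_1-m_2-m_3)\\
&+\sum_{i\le2}(d-m_i)(m_i-m_3)+\sum_{i\ge4}m_i(m_3-m_i),
\end{align*}
and all the terms are nonnegative, so they all vanish. Since $\sum m_i=3d$, we have $m_3>0$, and hence $d>m_1\ge m_2$. It follows that $m_1=m_2=m_3=d/3$ and that every other $m_i$ is $0$ or $d/3$. Exactly nine are nonzero, which is (3).

In the last assertion, Lemma \ref{lem:adj} gives the dimension and the signature. Contracting the $C_i$ gives a rational surface of Picard number $11$, which contains a $(-1)$-curve. Let $E$ be its total transform. Then $E\cdot C_i=0$, $E^2=-1$ and $A\cdot E=1$, so $A+E$ is a nonzero integral class of square zero in $V$.
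\end{proof}

\section{Alignment of $2h+1$ points}\label{sec:line}

Fix $h\ge1$. Let $Y$ be the blowup of the plane at distinct points $p_1,\dots,p_s$, and suppose that a line contains exactly $2h+1$ of them, the $p_j$ with $j\in J$. Its strict transform $\Lambda=H-\sum_{j\in J}E_j$ has $\Lambda^2=-2h$ and $K\cdot\Lambda=2h-2$. The reflection in $\Lambda$,
\[
\sigma(D)=D+\frac{D\cdot\Lambda}{h}\,\Lambda,
\]
is an isometry of $N_s$, defined over the rationals, which preserves $Q$.

When the points of $X_s$ move to the $p_i$, B\'ezout's theorem forces the limit of a curve of class $B$ to contain $\Lambda$ at least $-B\cdot\Lambda/2h$ times. The next lemma doubles this bound.

\begin{lemma}\label{lem:line}
If $B=L_e(\mu_1,\dots,\mu_s)$, with all $\mu_i\ge0$, is effective on $X_s$, then $B-g\Lambda$ is effective on $Y$ for some integer $g\ge-B\cdot\Lambda/h$.
\end{lemma}

\begin{proof}
Take an affine chart containing all the $p_i$ in which the line is $y=0$, and write $p_j=(x_j,0)$ for $j\in J$. Factor $\prod_{j\in J}(x-x_j)=u(x)w(x)$ with $\deg u=h+1$ and $\deg w=h$. Put $p_j(t)=(x_j,t\,u(x_j))$ for $j\in J$, and $p_i(t)=p_i$ for $i\notin J$.

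The conditions for a polynomial of degree at most $e$ to have multiplicity at least $\mu_i$ at the $i$-th point are linear. They have a nonzero solution for very general points. The rank can only drop under specialization, so they have a nonzero solution over $\bbC(t)$ for the points $p_i(t)$. Rescaling gives a solution $\Phi\in\bbC[x,y,t]$ with $\Phi(x,y,0)\ne0$. Define $g$ and $G\ne0$ by
\[
\Phi(x,ty,t)=t^g\,G(x,y)+(\text{higher powers of }t).
\]
Thus $g$ is the least value of $b+c$ among the monomials $x^ay^bt^c$ of $\Phi$. In particular $y^g$ divides $\Phi(x,y,0)$, and the quotient shows that $B-g\Lambda$ is effective on $Y$.

The monomials $x^ay^b$ of $G$ have $b\le g$ and $a+b\le e$. For $j\in J$, the polynomial $G$ has multiplicity at least $\mu_j$ at $(x_j,u(x_j))$, because $t^{-g}\Phi(x,ty,t)$ does for every $t\ne0$. For general $\lambda\in\bbC$ the graph of $u/(1+\lambda w)$ passes through all these points, as $u(x_j)w(x_j)=0$. These graphs sweep out a dense subset of the plane, so the general one is not contained in $G=0$. Hence, for general $\lambda$,
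\[
P(x,\lambda)=(1+\lambda w)^g\;G\Bigl(x,\frac{u}{1+\lambda w}\Bigr)
\]
is a nonzero polynomial in $x$ vanishing to order at least $\mu_j$ at each $x_j$. A monomial $x^ay^b$ contributes a term of degree $a+b(h+1)+(g-b)h\le e+gh$. Counting roots gives $\sum_{j\in J}\mu_j\le e+gh$, that is, $gh\ge-B\cdot\Lambda$.
\end{proof}

\begin{proposition}\label{pro:reflect}
If $D\in N_s$ is nef on $Y$, then $\sigma(D)$ is nef on $X_s$.
\end{proposition}

\begin{proof}
We have $\sigma(D)\cdot E_i\ge D\cdot E_i\ge0$. Lemma \ref{lem:line} applies to every other irreducible curve $B$ of $X_s$, and gives
\begin{equation}\label{eq:two}
\sigma(D)\cdot B=D\cdot(B-g\Lambda)+\Bigl(g+\frac{B\cdot\Lambda}{h}\Bigr)D\cdot\Lambda
\end{equation}
with both summands nonnegative.
\end{proof}

\section{Round sections of $\NE$ in the $K$-positive half-space}\label{sec:kplus}

Call a $10$-dimensional rational subspace $\Pi\subset N_s$ of signature $(1,9)$ \emph{round} if every nonzero class of $\Pi\cap Q$ is nef on $X_s$ and $K$-positive.

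\begin{lemma}\label{lem:round}
A round subspace that contains a nonzero integral class of square zero satisfies the conclusions of Theorem \ref{thm:kplus}.
\end{lemma}

\begin{proof}
Because of the signature, $\Pi\cap Q$ is self-dual in $\Pi$ and is bounded by a cone over an $8$-dimensional sphere, which has a rational point by assumption. A class of $\Pi\cap\NE(X_s)$ is nonnegative on the nef classes of $\Pi\cap Q$, so it lies in $Q$. Conversely $Q\subset\NE(X_s)$. The second equality holds because $L^2\ge0$ means $\pm L\in Q$, and the sign is that of $K\cdot L$. Finally, a nonzero nef class $L$ of square zero lies on the supporting hyperplane $L^\perp$ of $\NE(X_s)$, hence on its boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kplus}]
Take $Z$, $R$ and $V$ from Proposition \ref{pro:eleven}. Let $Y$ be the blowup of $Z$ at two general points $p_{12},p_{13}$ of $R$, and pull $V$ back to $Y$. We apply Section \ref{sec:line} with $\Lambda=R-E_{12}-E_{13}$ and $h=2$. A nonzero $D\in V\cap Q$ is nef on $Y$, so $\sigma(D)$ is nef on $X_{13}$. Since $K\cdot D=0$ and $K\cdot\Lambda=2$,
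\[
K\cdot\sigma(D)=D\cdot\Lambda=D\cdot R>0 .
\]
Thus $\Pi_3=\sigma(V)$ is round. The class $D=L_{20}(2^3,8^5,6,4^2)$ lies in $V$ and has $D^2=0$ and $D\cdot R=14$. So $\Pi_3$ contains the class of square zero
\[
M_3=D+7\Lambda=L_{27}(9^3,8^5,6,4^2,7^2).
\]
For $s>13$ the pullback of $\Pi_3$ to $X_s$ is round as well, and Lemma \ref{lem:round} applies in all cases. Permuting the points gives further subspaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fminus}]
Starting from $\Pi_3$, we construct round subspaces $\Pi_k\subset N_{k^2+4}$ containing the classes of square zero
\[
M_k=L_{9k}(9^3,8^5,6,4^2,7^2,9^{k^2-9}).
\]
Given $\Pi_k$, let $Y$ be the blowup of $X_{k^2+4}$ at $2k+1$ points of a general line, so that $h=k$ and there are $(k+1)^2+4$ points in all. The pullback of a nonzero $D\in\Pi_k\cap Q$ is nef on $Y$. Hence $\sigma(D)$ is nef on $X_{(k+1)^2+4}$, and $K\cdot\sigma(D)\ge K\cdot D>0$. So $\Pi_{k+1}=\sigma(\Pi_k)$ is round, and it contains $\sigma(M_k)=M_k+9\Lambda=M_{k+1}$.

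Since $k\sqrt{k^2+3}<k^2+\frac32$, we have
\[
F_{k^2+4}\cdot M_k=9k\sqrt{k^2+3}-(9k^2+14)<0 .
\]
The open subset of the sphere defined by $F_s\cdot L<0$ is therefore nonempty.
\end{proof}

\begin{remark}\label{rem:13}
The space $\Pi_3$ consists of the classes $L_d(m_1,\dots,m_{13})$ with
\begin{gather*}
m_1+m_2+m_3=d,\qquad m_4+\dots+m_{11}=2d,\\
m_9+m_{10}+m_{11}=2m_{12}=2m_{13}.
\end{gather*}
The subspace used for $s=13$ in the arXiv version of \cite{CMRb} is obtained from $K_{10}^\perp$ by replacing one multiplicity $2m$ with four multiplicities $m$. It contains the effective class $L_3(0^4,1^9)$, which is orthogonal to $K$, so it gives only the weak inequality $K\cdot L\ge0$.
\end{remark}

\subsubsection*{Good and wonderful rays}
The three theorems are now proved. The irrational rays of our spheres are nef, hence wonderful. The case of equality in Lemma \ref{lem:line} settles the remaining ones.

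\begin{proposition}\label{pro:good}
The rational rays of the spheres constructed above are good.
\end{proposition}

\begin{proof}
Pullback does not affect effectivity, so it suffices to treat $\Pi_k$. Suppose that $L\in\Pi_k$ is nonzero and effective with $L^2=0$, and write $L=\sigma(D)$ as in the last step of the construction. Being nef, $L$ has nonnegative multiplicities, so we may take $B=L$ in Lemma \ref{lem:line}. Both summands in \eqref{eq:two} vanish, and $D\cdot\Lambda>0$. Hence $gh=-L\cdot\Lambda$, and $D=\sigma(L)=L-g\Lambda$ is integral and effective on $Y$. If $k>3$, this is an effective class of square zero in $\Pi_{k-1}$. So we may assume that $k=3$. Then $D$ is effective on $Z$, $D\cdot R=2g>0$, and $\mu_{12}=\mu_{13}=g$.

Let $T$ be a component of a member of $|D|$ on $Z$. Then $D\cdot T=0$, so $T\ne R$, and $K\cdot T\neq0$ by the proof of Proposition \ref{pro:eleven} (note that $K\cdot\Gamma=2$). Thus $T$ is not proportional to $D$, which forces $T^2<0$. So $|D|$ has no moving part. Its only member cuts on $R$ a divisor of degree $2g$, independent of $p_{12}$ and $p_{13}$. Choose the affine chart to contain this divisor, and let $f(x)$ be its equation. Then choose $p_{12},p_{13}$ so that $f$ is not invariant under $x\mapsto x_{12}+x_{13}-x$.

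Now follow the proof of Lemma \ref{lem:line} with $w=(x-x_{12})(x-x_{13})$. The coefficient $G_g(x)$ of $y^g$ in $G$ is the restriction to $y=0$ of $\Phi(x,y,0)/y^g$, which defines the member of $|D|$. After scaling $f$, we therefore have $G_g=f\prod_{j\le3}(x-x_j)^{\mu_j-g}$. The count of roots is an equality, so $P(x,\lambda)=c(\lambda)\prod_{j\in J}(x-x_j)^{\mu_j}$ for some polynomial $c$. The substitution $\lambda=-1/w$ turns $P$ into $G_gu^g$, and we obtain $f=w^gc(-1/w)$. This is invariant under $x\mapsto x_{12}+x_{13}-x$, a contradiction.
\end{proof}

\end{document}
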